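\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Logarithmic stability of unique continuation for waves via the three circles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the global stability theorem of Bosi, Kurylev and Lassas for wave operators with time-independent coefficients. Tataru's inequality is replaced by an ordinary elliptic Carleman estimate, proved here by integration by parts, and by Hadamard's three circles theorem. The proof gives the optimal power of the logarithm, for Lipschitz metrics and non-characteristic $C^1$ foliations. It also gives stability in the domain of influence of a cylinder, without bounds on the curvature or the injectivity radius.
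\end{abstract}

\paragraph{Keywords:} wave operator, unique continuation, logarithmic stability, Gaussian transform.
\paragraph{Mathematics Subject Classification.} 35B60, 35L05, 35R25, 93B05.

\section{Introduction}

Write $y=(t,x)\in\R\times\R^n$, $D_0=-i\partial_t$, $D_j=-i\partial_{x_j}$, and let
\begin{equation}\label{P}
P=-D_0^2+\sum_{j,k=1}^n g^{jk}(x)D_jD_k+\sum_{j=1}^n h^j(x)D_j+q(x)
\end{equation}
be a wave operator. The matrix $g=[g^{jk}]$ is real, symmetric and positive, while $h^j$ and $q$ may be complex. The principal symbol is $p(y,\xi)=-\xi_0^2+\sum g^{jk}(x)\xi_j\xi_k$.

Lerner \cite{Ler}, Robbiano \cite{R91,R95} and H\"ormander \cite{H92} studied unique continuation for $P$ by a Gaussian transform in time, which makes the equation elliptic. That method stopped at $\sqrt{27/23}$ times the optimal time. Tataru \cite{T} obtained uniqueness across every non-characteristic surface from a Carleman inequality with a pseudodifferential weight. See \cite{RZ} for extensions, \cite{LL2} for an exposition, and \cite[Appendix A]{HL} for Lipschitz metrics.

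Two global stability estimates were derived from that inequality, both following Tataru's suggestion \cite{Tn} to propagate only low time frequencies. Bosi, Kurylev and Lassas \cite{BKL,BKL2} used Gevrey localizers. For $g\in C^1$ they obtained the modulus $|\ln\|Pu\||^{-\theta}$ for every $\theta<1$, with a constant computable from a priori bounds. Laurent and L\'eautaud \cite{LL} used analytic localizers and reached $\theta=1$ for smooth principal coefficients. This exponent is optimal by \cite{Leb}. Their work also covers boundaries and much more general operators, which we do not consider. Filippas and Oksanen \cite{FO} made that method explicit for the flat metric.

Our purpose is to show that the older elliptic method already gives the theorem of \cite{BKL}, with $\theta=1$. The point is to centre the Gaussian away from the time of interest. Suppose that $g(0)=I$ and that a solution vanishes for $x_1>\beta t$, where $\beta>0$. At the complex time $-\beta+is$, and for $x$ near $0$, its transform is at most of size
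\[
\exp\Big(\frac\tau2\big(s^2-(\beta+x_1/\beta)^2\big)\Big).
\]
The exponent is strictly superharmonic in $(s,x_1)$ exactly when $\beta<1$, that is, when the surface is timelike. An elliptic Carleman estimate then improves the bound by an exponential factor, and the three circles theorem carries the gain from time $-\beta$ to time $0$. Since the transform of an approximate solution is again an approximate solution, this step can be repeated as it stands.

In this way we need no pseudodifferential Carleman inequality, no Gevrey or analytic localizers in space-time, and no commutator estimates between such localizers and frequency cut-offs. The three results used without proof are the three circles theorem, interior elliptic regularity, and the energy inequality in a cone.

The individual tools are known. Besides the transform and the low-frequency strategy credited above, Lemma \ref{carleman} is a case of H\"ormander's estimates \cite[Chapter VIII]{H63}. Our use of three circles is a form of the subharmonicity argument for Kashiwara's watermelon theorem, see \cite{S,H93}. Sweeping by non-characteristic surfaces goes back to John \cite{J}. To our knowledge, their combination in Lemma \ref{local} is new.

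Section \ref{sec2} contains the proof, and Section \ref{sec3} treats the domain of influence of a cylinder. The Appendix lists the constants and proves an inequality for the distance function. Our hypotheses are the following.

\paragraph{Assumption A1.}
The set $\Omega_0\subset\R^{n+1}$ is open, its volume $|\Omega_0|$ is finite, $u\in H^1(\Omega_0)$ and $Pu\in L^2(\Omega_0)$. The matrix $g$ is locally Lipschitz and, for some $M\ge1$,
\begin{equation}\label{bounds}
M^{-1}I\le g\le MI,\qquad |\nabla g^{jk}|,\ |h^j|,\ |q|\le M\qquad\text{a.e. in }\Omega_0 .
\end{equation}

\paragraph{Assumption A2.}
For $k=1,\dots,K$ we are given open sets $\Lambda_k\subset\Omega_{0,k}\subset\Omega_0$, real functions $\psi_k\in C^1(\Omega_{0,k})$ and numbers $\psi_{min,k}$ such that:
\begin{enumerate}
\item $\dist(\Lambda_k,\partial\Omega_{0,k})\ge d_0>0$, and $\psi_k\ge\psi_{min,k}$ on $\Lambda_k$;
\item $|\psi_k'|\le M$ and $|p(y,\psi_k')|\ge 1/M$ in $\Omega_{0,k}$, and $\psi_k'$ has modulus of continuity $\omega$ on balls contained in $\Omega_{0,k}$;
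\item $\supp u\cap\{y\in\Omega_{0,k}:\psi_k(y)>\psi_{min,k}\}\subset\overline{\Lambda_1}\cup\dots\cup\overline{\Lambda_k}$.
\end{enumerate}

\begin{theorem}\label{main}
Suppose that A1 and A2 hold, and let $\Lambda=\bigcup_k\Lambda_k$. Then
\begin{equation}\label{est}
\|u\|_{L^2(\Lambda)}\le C\,\frac{\|u\|_{H^1(\Omega_0)}}{\ln\Big(e+\frac{\|u\|_{H^1(\Omega_0)}}{\|Pu\|_{L^2(\Omega_0)}}\Big)},
\end{equation}
and for $0<m\le1$
\begin{equation}\label{estm}
\|u\|_{H^{1-m}(\Lambda)}\le C^m\,\frac{\|u\|_{H^1(\Omega_0)}}{\Big(\ln\Big(e+\frac{\|u\|_{H^1(\Omega_0)}}{\|Pu\|_{L^2(\Omega_0)}}\Big)\Big)^m}.
\end{equation}
The constant $C$ can be computed from $n$, $M$, $\omega$, $d_0$, $K$ and $|\Omega_0|$.
\end{theorem}

Here $H^{1-m}(\Lambda)$ is the complex interpolation space between $L^2(\Lambda)$ and $H^1(\Lambda)$. If it is defined by restriction from $\R^{n+1}$, then \eqref{estm} holds with $C$ in place of $C^m$.

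\begin{remark}
Theorem \ref{main} contains Theorems 1.1 (the case $K=1$) and 1.2 of \cite{BKL}. There $g\in C^1$ and $\psi_k\in C^{2,\rho}$, and the constant depends on the bounds above and on the volume of $\Omega_0=\bigcup_k\Omega_{0,k}$; see Proposition 2.4 and Assumption A4 of that paper. In place of A2.3 one has a set $\Upsilon$ disjoint from $\supp u$ such that, with $\Upsilon_k=\Omega_{0,k}\cap(\Upsilon\cup\bigcup_{j<k}\Lambda_j)$,
\begin{gather*}
\{y\in\Omega_{0,k}:\psi_k>\psi_{max,k}\}\subset\Upsilon_k,\\
\Lambda_k=\{y\in\Omega_{0,k}\setminus\overline{\Upsilon_k}:\psi_{min,k}<\psi_k<\psi_{max,k}\}.
\end{gather*}
The norms in \cite{BKL} are taken over $\Omega_0\setminus\overline\Upsilon$, with the tacit convention that $u$ and $Pu$ vanish a.e.\ on $\overline\Upsilon$. They therefore equal ours.\footnote{The convention is automatic if $\partial\Upsilon$ is a null set. It is used in Step 1 of the proof of \cite[Theorem 2.7]{BKL}, and it cannot simply be dropped. For $n\ge5$, segments have zero $H^2$-capacity. So there is $u\in H^2$, supported in $|y|\le2$ and equal to $1$ for $|y|<1$, which vanishes near each of a dense sequence of radial segments running from $\{1<|y|<2\}$ to $\{|y|=3\}$. Let $\Upsilon$ be the union of these segments and $\{2<|y|<4\}$, and take $\Omega_0=\{|y|<4\}$, $\psi=t$, $P=\partial_t^2-\Delta$. Then $u=1$ and $Pu=0$ on $\Omega_0\setminus\overline\Upsilon$.}

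Since $\psi_k'\ne0$, all points with $\psi_k\ge\psi_{max,k}$ belong to $\overline{\Upsilon_k}$. Hence the open set $\{\psi_k>\psi_{min,k}\}\setminus\bigcup_{j\le k}\overline{\Lambda_j}$ lies in $\overline\Upsilon$, which gives A2.3. Finally $\ln(e+s)\ge(\ln(1+s))^\theta$, so the estimates of \cite{BKL} follow for all $\theta\in(0,1]$, with a constant independent of $\theta$.
\end{remark}

\section{Global Stability}\label{sec2}

\noindent{\bf Notations.}
We write $B(x,r)$ and $B(y,r)$ for open balls in $\R^n$ and $\R^{n+1}$, and $B_r=B(0,r)\subset\R^n$. The open $d$-neighbourhood of a set $Z$ is $Z^d$. Put $Jv=(v,\nabla_{t,x}v)$, so that $\|v\|_{H^1}=\|Jv\|_{L^2}$. For $U\subset\R^n$ open, $f\in L^2(\R\times U)$ and $\tau>0$, let
\[
G_\tau f(z,x)=\sqrt{\frac{\tau}{2\pi}}\int_\R e^{-\tau(z-t)^2/2}f(t,x)\,dt,\qquad z=a+is\in\mathbb C .
\]
This is an entire function of $z$ with values in $L^2(U)$. For real $z$ we have $G_\tau=e^{-D_0^2/2\tau}$. Thus $G_\tau$ is a contraction on $L^2$, commutes with $J$ and $P$, and satisfies $G_\tau G_\mu=G_{\tau\mu/(\tau+\mu)}$. Splitting the integral at $|t-a|=d$ and using the Cauchy--Schwarz inequality gives
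\begin{equation}\label{kernel}
\|G_\tau f(z)\|_{L^2(U)}\le\tau^{1/4}e^{\tau s^2/2}\Big(\|f\|_{L^2((a-d,a+d)\times U)}+e^{-\tau d^2/2}\|f\|_{L^2(\R\times U)}\Big).
\end{equation}
Let $E$ be the elliptic operator in the variables $X=(s,x)$ obtained from \eqref{P} by replacing $-D_0^2$ with $D_s^2$. For fixed $a$,
\begin{equation}\label{transmute}
\partial_sG_\tau v=iG_\tau\partial_tv,\qquad EG_\tau v=G_\tau Pv .
\end{equation}

We first work in rescaled coordinates. Call $P$ \emph{$\delta$-flat} if
\[
g(0)=I,\qquad |\nabla g^{jk}|\le\delta,\quad |h^j|,|q|\le1\quad\text{in }B_1 .
\]
Fix $0<\sigma\le1/4$, and set
\[
\rho=\frac\sigma8,\qquad \varphi(x_1)=x_1+\frac{1+4\sigma}{2}x_1^2,\qquad \phi(X)=\varphi(x_1)-\frac{s^2}2-\frac\sigma2|X|^2 .
\]
In the next two lemmas all constants depend only on $n$ and $\sigma$.

\begin{lemma}\label{carleman}
There are $\delta_0,\tau_0>0$ such that, if $P$ is $\delta_0$-flat and $\tau\ge\tau_0$, then
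\[
\|e^{\tau\phi}(V,\nabla V)\|_{L^2}\le\|e^{\tau\phi}EV\|_{L^2}
\]
for all $V\in H^2(\R^{n+1})$ supported in $\{|X|<2\rho\}$.
\end{lemma}

\begin{proof}
We have $\phi''=\diag(-1-\sigma,\,1+3\sigma,\,-\sigma,\dots,-\sigma)$ and $|\nabla\phi-e_1|\le2|X|$, where $e_1$ is the unit vector along $x_1$. Hence, for $|X|\le2\rho=\sigma/4$,
\begin{equation}\label{positive}
\begin{gathered}
\phi''+(1+2\sigma)I\ge\sigma I,\\
\phi''(\nabla\phi,\nabla\phi)-(1+2\sigma)|\nabla\phi|^2\ge\sigma(1-2|X|)^2-12|X|^2\ge\sigma/2 .
\end{gathered}
\end{equation}
Put $f=e^{\tau\phi}V$, $A=\diag(1,g)$, $b=A\nabla\phi$, and let $b_*$ be the constant $\Delta\phi+2+4\sigma$. Then
\[
-e^{\tau\phi}EV=S_1f+\tau S_2f+O(|\nabla f|+\tau|f|),
\]
where
\[
S_1f=\Div(A\nabla f)+\tau^2(b\cdot\nabla\phi)f,\qquad S_2f=-2b\cdot\nabla f-b_*f .
\]
Integration by parts gives, with summation over repeated indices,
\begin{align*}
\re(S_1f,S_2f)={}&\re\int\big(2A^{il}\partial_lb^j-\Div(A^{ij}b)+b_*A^{ij}\big)\,\partial_if\,\partial_j\bar f\\
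&+\tau^2\int\big(\Div((b\cdot\nabla\phi)b)-b_*\,b\cdot\nabla\phi\big)|f|^2 .
\end{align*}
When $A=I$, the two brackets are twice the left sides of \eqref{positive}. In general they differ from these by $O(\delta_0)$, because they involve only $A$ and its first derivatives. Write $\|f\|_{1,\tau}^2=\|\nabla f\|^2+\tau^2\|f\|^2$. For small $\delta_0$ we obtain
\[
\|S_1f+\tau S_2f\|^2\ge2\tau\re(S_1f,S_2f)\ge\sigma\tau\|f\|_{1,\tau}^2 .
\]
So $\|e^{\tau\phi}EV\|\ge(\sqrt{\sigma\tau}-C)\|f\|_{1,\tau}$, while $\|e^{\tau\phi}(V,\nabla V)\|\le C\|f\|_{1,\tau}$. The claim follows for large $\tau$.
\end{proof}

The following local estimate is the main step. Let $|\beta|\le1-2\sigma$, and let $\psi_0$ be one of the linear functions
\begin{equation}\label{model}
x_1-\beta t,\qquad t-\beta x_1,\qquad -t-\beta x_1 .
\end{equation}

\begin{lemma}\label{local}
There are $\delta\in(0,1)$ and $C>0$ with the following property. Put $Q=(-8,8)\times B_1$ and $Q^+=Q\cap\{\psi_0>\delta\}$. If $P$ is $\delta$-flat, $\tau\ge1$, and $v\in H^2(\R\times B_1)$ satisfies
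\[
\|Jv\|_{L^2(\R\times B_1)}+\|Pv\|_{L^2(\R\times B_1)}\le1,\qquad
\|Jv\|_{L^2(Q^+)}+\|Pv\|_{L^2(Q)}\le e^{-8\tau},
\]
then
\[
\|G_\tau Jv(z)\|_{L^2(B_\delta)}\le Ce^{-\delta\tau}\qquad\text{for }|z|\le\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{kernel} we may assume $\tau\ge\tau_0$. Choose
\begin{equation}\label{choices}
\eta=\frac{\sigma\rho^2}{28},\qquad \eps=\frac{\eta}{16\ln(4/\eta)},\qquad \delta=\min\Big\{\delta_0,\frac{\eps^2}2,\frac\sigma n\Big\}.
\end{equation}
Steps 1--3 treat the timelike surface, $\psi_0=x_1-\beta t$.

\smallskip
\noindent\emph{Step 1. A priori bounds.} Consider the entire function
\[
W(z,x)=e^{\tau z^2/2}G_\tau Jv(z,x)=\sqrt{\frac\tau{2\pi}}\int_\R e^{\tau(zt-t^2/2)}Jv(t,x)\,dt .
\]
Write $W=W_0+W_1$, where $W_0$ is the contribution of $Q\setminus Q^+$. Let $|a|\le3$. Then $at-t^2/2$ is at most $9/2$ for all $t$, and at most $-|t|$ for $|t|\ge8$. The Cauchy--Schwarz inequality gives
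\begin{equation}\label{errors}
\|W_1(z)\|_{L^2(B_1)}+\|e^{\tau z^2/2}G_\tau Pv(z)\|_{L^2(B_1)}\le Ce^{-3\tau}.
\end{equation}
Similarly, suppose that $at-t^2/2\le\Theta(x)$ whenever $x\in B_r\subset B_1$, $|t|<8$ and $\beta t\ge x_1-\delta$. Then
\begin{equation}\label{W0}
\|e^{-\tau\Theta}W_0(z)\|_{L^2(B_r)}\le2\sqrt\tau .
\end{equation}
We shall estimate
\[
\mathcal M(r)=\max_{|z+\beta|\le r}\|W(z)\|_{L^2(B_\delta)} .
\]

\smallskip
\noindent\emph{Step 2. A gain near $z=-\beta$.} Fix $a$ with $|a+\beta|\le\eta$. Note that $(1+4\sigma)\beta^2\le1$, that $\varphi$ increases on $[-1/2,\infty)$, and that $\varphi'\le2$ on $(-\infty,1/2]$. For $|x|<2\rho$, $|t|<8$ and $\beta t\ge x_1-\delta$, these facts give
\[
at-t^2/2\le8\eta-\varphi(\beta t)\le8\eta-\varphi(x_1-\delta)\le10\eta-\varphi(x_1).
\]
By \eqref{errors} and \eqref{W0}, it follows that
\[
\|e^{\tau\varphi}W(a+is)\|_{L^2(B_{2\rho})}\le C\sqrt\tau\,e^{10\eta\tau}\qquad\text{for all }s .
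\]
Let $V(s,x)=e^{\tau a^2/2}G_\tau v(a+is,x)$. By \eqref{transmute},
\begin{equation}\label{VW}
e^{\tau\phi}|(V,\nabla V)|=e^{\tau(\varphi(x_1)-\sigma|X|^2/2)}\,|W(a+is,x)| .
\end{equation}
Since $\sigma\rho^2/2=14\eta$, we deduce the first of the two bounds
\[
\|e^{\tau\phi}(V,\nabla V)\|_{L^2(\rho<|X|<2\rho)}\le C\sqrt\tau\,e^{-4\eta\tau},\qquad
\|e^{\tau\phi}EV\|_{L^2(|X|<2\rho)}\le Ce^{-2\tau}.
\]
The second follows from \eqref{transmute} and \eqref{errors}, as $\varphi\le1$ on $B_{2\rho}$.

Apply Lemma \ref{carleman} to $\zeta V$, where $\zeta\in C_0^\infty(\{|X|<2\rho\})$ equals $1$ for $|X|\le\rho$. The commutator $[E,\zeta]$ is of first order and vanishes for $|X|<\rho$. So \eqref{VW} has norm at most $C\sqrt\tau\,e^{-4\eta\tau}$ in $L^2(|X|<\rho)$. For $|s|,|x|<\eta$, the weight in front of $|W|$ is at least $e^{-2\eta\tau}$. Therefore
\[
\int_{-\eta}^{\eta}\|W(a+is)\|_{L^2(B_\eta)}^2\,ds\le Ce^{-2\eta\tau}.
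\]
Integrating over $|a+\beta|\le\eta$ and using the mean value property on discs of radius $\eta/2$, we get
\begin{equation}\label{inner}
\mathcal M(r_0)\le Ce^{-\eta\tau},\qquad r_0=\eta/2 .
\end{equation}

\smallskip
\noindent\emph{Step 3. Three circles.} Put $r_1=|\beta|+\eps$ and $r_2=|\beta|+2\eps\le2$. Let $|z+\beta|\le r_2$, $|x|<\delta$ and $\beta t\ge x_1-\delta$. Then $|a|\le3$ and $\beta t\ge-2\delta$, so
\[
at-t^2/2\le(|\beta t|-\beta t)+(2\eps|t|-t^2/2)\le4\delta+2\eps^2\le4\eps^2 .
\]
Thus $\mathcal M(r_2)\le Ce^{5\eps^2\tau}$, by \eqref{errors} and \eqref{W0}. If $r_1>r_0$, Hadamard's theorem, applied to the scalar products of $W$ with unit vectors, gives
\[
\mathcal M(r_1)\le\mathcal M(r_0)^\alpha\mathcal M(r_2)^{1-\alpha},\qquad
\alpha=\frac{\ln(r_2/r_1)}{\ln(r_2/r_0)}\ge\frac{\eps/2}{\ln(4/\eta)}=\frac{8\eps^2}{\eta}.
\]
Hence $\mathcal M(r_1)\le Ce^{-3\eps^2\tau}$. If $r_1\le r_0$, the same bound follows directly from \eqref{inner}. The disc $|z+\beta|\le r_1$ contains the disc $|z|\le\eps$, on which $|G_\tau Jv|\le e^{\eps^2\tau/2}|W|$. This proves the lemma in the timelike case.

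\smallskip
\noindent\emph{Step 4. Spacelike surfaces.} Reversing time if necessary, let $\psi_0=t-\beta x_1$. Consider the cone
\[
\Gamma=\{(1-\sigma)|x|<t+\sigma/4,\ t<1/2\}\subset Q .
\]
Since $\|g-I\|\le n\delta\le\sigma$, its lateral boundary is spacelike. The energy inequality, obtained with the multiplier $\partial_t\bar f$ and Gronwall's lemma, states that $\|f\|_{H^1(\Gamma)}\le C\|Pf\|_{L^2(\Gamma)}$ for all $f\in H^2(\Gamma)$ vanishing near the face $t=1/2$.

On that face $\psi_0\ge\sigma/4>2\delta$, because $|\beta|\le(1-\sigma)^2$. We may therefore take $f=\zeta(\psi_0)v$, where now $\zeta$ is smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Both $v-f$ and $[P,\zeta(\psi_0)]v$ vanish on $Q\setminus Q^+$, so $\|Jv\|_{L^2(\Gamma)}\le Ce^{-8\tau}$. Finally $\Gamma$ contains $(-\sigma/8,\sigma/8)\times B_\delta$, and \eqref{kernel} with $d=\sigma/16$ gives the claim.
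\end{proof}

We return to the original coordinates and Assumption A1. Fix $\lambda\ge1$ and a function $w\in H^1(\R^{n+1})$, compactly supported in $\Omega_0$, with
\begin{equation}\label{w}
\|Jw\|_{L^2}+\|Pw\|_{L^2}\le1 .
\end{equation}
No constant below depends on $w$ or $\lambda$.

\begin{definition}
Let $0<c\le1$. A set $Z\subset\R^{n+1}$ is \emph{$c$-controlled} if, for every $(t,x)\in Z$,
\[
\|G_\tau Jw(z)\|_{L^2(B(x,c))}\le c^{-1}e^{-c\tau}\qquad\text{for }|z-t|\le c,\quad 1\le\tau\le c\lambda .
\]
\end{definition}

This property is preserved by taking unions and by decreasing $c$. We use three more of its features.
\begin{itemize}
\item[(a)] If $Z$ is $c$-controlled, then $Z^{c/2}$ is $c/2$-controlled.
\item[(b)] If $Z^d\cap\supp w$ is $c$-controlled, then $Z$ is $c'$-controlled, with $c'=c'(c,d)$. Indeed, (a) applies to the points of $Z$ at distance less than $\min(c/2,d)$ from $\supp w$, and \eqref{kernel} applies to the others.
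\item[(c)] If $Z$ is measurable and $c$-controlled, then for $|s|\le c/2$ and $1\le\tau\le c\lambda$
\[
\|G_\tau Jw(\cdot+is,\cdot)\|_{L^2(Z)}\le C(n,c)\,|Z^c|^{1/2}e^{-c\tau}.
\]
To see this, cover $Z$ by at most $C(n)c^{-n-1}|Z^c|$ balls of radius $c/2$ centred in $Z$.
\end{itemize}

\begin{proposition}\label{propagate}
There are $\delta_1,R_0\in(0,1)$, depending only on $n$ and $M$, for which the following holds. Let $0<R\le R_0$, $B(y_0,R)\subset\Omega_0$ and $\|Pw\|_{L^2(B(y_0,R))}\le e^{-\lambda}$. Let $|\xi|\le M$ and $|p(y_0,\xi)|\ge1/M$, and put
\[
\Sigma=\{y\in B(y_0,R):\xi\cdot(y-y_0)>\delta_1R\}.
\]
If $\Sigma\cap\supp w$ is $c$-controlled, then $\{y_0\}$ is $c'$-controlled, with $c'=c'(n,M,R,c)$.
\end{proposition}

\begin{proof}
Write $y_0=(t_0,x_0)$ and $\xi=(\xi_0,\tilde\xi)$. With $r=R/(18M)$, introduce coordinates by
\[
t=t_0+rt',\qquad x=x_0+r\,g(x_0)^{1/2}Ox',
\]
where $O$ is orthogonal and $O^Tg(x_0)^{1/2}\tilde\xi$ lies on the first axis. In these coordinates $G_\tau$ becomes $G_{r^2\tau}$. Moreover $\xi\cdot(y-y_0)=r\vartheta\,\psi_0(t',x')$, where $\psi_0$ has one of the forms \eqref{model},
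\[
0<\vartheta\le M^{3/2},\qquad \vartheta^2(1-\beta^2)=|p(y_0,\xi)|\ge1/M .
\]
Hence $\vartheta\ge1/M$, and $|\beta|\le1-2\sigma$ with $\sigma=1/(4M^4)$. Take $\delta$ from Lemma \ref{local} and put $\delta_1=\delta/(36M^2)$.

In the new coordinates the metric of $r^2P$ is $I$ at the origin. Its derivatives and the lower order coefficients are $O(r)$. So $r^2P$ is $\delta$-flat if $R_0$ is small. Viewed in the old coordinates, $Q$ lies in $B(y_0,R/2)$, and $\xi\cdot(y-y_0)>2\delta_1R$ on $Q^+$. Thus $\Sigma$ contains the $\delta_1R/M$-neighbourhood of $Q^+$.

Let $v=G_\mu w$. It satisfies \eqref{w}, and there is $c_1\in(0,1]$ such that
\[
\|Jv\|_{L^2(Q^+)}+\|Pv\|_{L^2(Q)}\le Ce^{-c_1\mu},\qquad1\le\mu\le c_1\lambda .
\]
For the first term we used (b) and (c). For the second we used $Pv=G_\mu Pw$ and \eqref{kernel} with $d=R/2$. Also $(P+2D_0^2)v\in L^2$, and this operator is elliptic with Lipschitz principal coefficients. Interior regularity \cite[Theorem 8.8]{GT} gives $v\in H^2(\R\times B(x_0,R/2))$.

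Take $\mu=N\tau$, with $N=8/c_1$ and $r^{-2}\le\tau\le c_1\lambda/N$. Then Lemma \ref{local}, with parameter $r^2\tau$, applies to a fixed multiple of $v$. For some $c_2>0$ it gives
\[
\|G_\tau G_{N\tau}Jw(z)\|_{L^2(B(x_0,c_2))}\le Ce^{-c_2\tau},\qquad|z-t_0|\le c_2 .
\]
Since $G_\tau G_{N\tau}=G_{N\tau/(N+1)}$, this is the required bound for parameters between $r^{-2}$ and $c_1\lambda/(N+1)$. Parameters in the bounded range $[1,r^{-2}]$ are covered by \eqref{kernel}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Constants now depend on the data listed in the theorem. Normalize $\|u\|_{H^1(\Omega_0)}=1$. If $\|Pu\|_{L^2(\Omega_0)}>1/e$, then \eqref{est} is trivial. It is therefore enough to show that
\begin{equation}\label{goal}
\lambda\ge1,\quad\|Pu\|_{L^2(\Omega_0)}\le e^{-\lambda}\quad\Longrightarrow\quad\|u\|_{L^2(\Lambda)}\le C/\lambda .
\end{equation}
The set $\Lambda$ is bounded, since $\Lambda^{d_0}\subset\Omega_0$ has finite volume. Take $\chi\in C_0^\infty(\Omega_0)$ equal to $1$ on $\Lambda^{d_0/2}$, with $\|\chi\|_{C^2}\le C$. Then $w=\chi u/C_0$ satisfies \eqref{w} for a suitable $C_0\ge1$, and $\|Pw\|_{L^2(\Lambda^{d_0/2})}\le e^{-\lambda}$.

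\smallskip
\noindent\emph{Step 1. The set $\Lambda$ is controlled.} Fix $R\le\min(R_0,d_0/2)$ with $\omega(R)\le\delta_1/2$, and put $\kappa=\delta_1R/2$. Cut each $\overline{\Lambda_k}$ into the layers
\[
Z_{k,i}=\{y\in\overline{\Lambda_k}:i\kappa\le\psi_k(y)<(i+1)\kappa\},\qquad i\in\mathbb Z .
\]
The set $\overline{\Lambda_k}$ is covered by $C(n)|\Omega_0|R^{-n-1}$ balls of radius $R$ centred in it, and each ball meets at most $4M/\delta_1+2$ of its layers. So the number of non-empty layers is bounded in terms of the data. Order them by increasing $k$ and, for fixed $k$, by decreasing $i$.

Let $y_0\in Z_{k,i}$ and $\xi=\psi_k'(y_0)$. Then
\begin{equation}\label{taylor}
\psi_k(y)\ge\psi_k(y_0)+\xi\cdot(y-y_0)-R\,\omega(R),\qquad y\in B(y_0,R).
\end{equation}
On the set $\Sigma$ of Proposition \ref{propagate} we thus have $\psi_k>\psi_k(y_0)+\kappa>\psi_{min,k}$. By A2.3, the set $\Sigma\cap\supp w$ is contained in the union of the layers preceding $Z_{k,i}$. In particular it is empty for the first layer. Applying the proposition to one layer after another, we find $c\in(0,d_0]$, depending only on the data, such that $\Lambda$ is $c$-controlled.

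\smallskip
\noindent\emph{Step 2. High frequencies.} Put $\tau=c\lambda$ and $s_0=c/2$. We may assume $\tau\ge1$, as otherwise \eqref{goal} is trivial. Define
\[
\Pi w(t,x)=\sqrt{\frac\tau{2\pi}}\int_{-s_0}^{s_0}e^{-\tau s^2/2}\,G_\tau w(t+is,x)\,ds .
\]
By (c), $\|\Pi w\|_{L^2(\Lambda)}\le Ce^{-c\tau}$. The map $w\mapsto G_\tau w(\cdot+is,\cdot)$ is the Fourier multiplier $e^{-s\xi_0-\xi_0^2/2\tau}$, so $\Pi$ has the symbol
\[
\Pi(\xi_0)=\sqrt{\frac\tau{2\pi}}\int_{-s_0}^{s_0}e^{-\tau(s+\xi_0/\tau)^2/2}\,ds .
\]
This is the mass of $[-s_0,s_0]$ for a Gaussian with mean $-\xi_0/\tau$ and variance $1/\tau$. By Chebyshev's inequality,
\[
0\le1-\Pi(\xi_0)\le\min\Big\{1,\ \frac1{s_0^2\tau}+\frac{\xi_0^2}{s_0^2\tau^2}\Big\}\le\frac1{s_0^2\tau}+\frac{|\xi_0|}{s_0\tau}.
\]
Hence $\|w-\Pi w\|_{L^2}\le C/\tau$, and
\[
\|u\|_{L^2(\Lambda)}=C_0\|w\|_{L^2(\Lambda)}\le C(e^{-c\tau}+\tau^{-1})\le C/\lambda .
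\]
This proves \eqref{goal} and \eqref{est}.

The inequality $\|u\|_{H^{1-m}}\le\|u\|_{L^2}^m\|u\|_{H^1}^{1-m}$ now gives \eqref{estm}. For the restriction norm, note that by (a) the estimate \eqref{est} also holds on $\Lambda^{c/2}$. Multiply $u$ by a cut-off supported there and equal to $1$ on $\Lambda$, and interpolate in $\R^{n+1}$. \qed

\section{Applications}\label{sec3}

Suppose that \eqref{bounds} holds on all of $\R^n$, and let $d_g$ be the distance of the Riemannian metric $[g^{jk}]^{-1}$. Fix $z_0\in\R^n$, $0<\ell<T$ and $0<\gamma\le T-\ell$. Following \cite[Section 3]{BKL}, put
\[
d(x)=d_g(x,z_0),\qquad\psi(t,x)=(T-d(x))^2-t^2,
\]
and
\begin{gather*}
\Upsilon=\{|t|<T-\ell,\ d<\ell\},\qquad\Lambda=\{\ell\le d\le T,\ \psi\ge\gamma^2\},\\
\Omega_0=\{|t|<T-\ell,\ d<T,\ \psi>\gamma^2/2\}.
\end{gather*}
As $\gamma\to0$, the sets $\Upsilon\cup\Lambda$ exhaust the open domain of influence of the cylinder $\Upsilon$. The next result contains \cite[Theorem 3.3]{BKL}, where $g\in C^4$, the injectivity radius is bounded below, and $\theta<1$.

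\begin{theorem}
If $u\in H^1(\Omega_0)$, $Pu\in L^2(\Omega_0)$ and $u=0$ in $\Upsilon\cap\Omega_0$, then \eqref{est} holds with $C=C(n,M,T,\ell,\gamma)$.
\end{theorem}

\begin{proof}
We follow the proof of \eqref{est}, with $K=1$ and $\psi_{min,1}=\gamma^2$. That proof does not require $\Lambda$ to be open. On $\Lambda$ we have $t^2\le(T-\ell)^2-\gamma^2$ and $d\le T-\gamma$. The functions $d$ and $\psi$ are Lipschitz near $\Lambda$, so A2.1 holds with $d_0$ depending only on the data. Condition A2.3 holds because $u$ vanishes in $\Upsilon\cap\Omega_0$.

Condition A2.2 was used for two things. One is the Lipschitz bound on $\psi$. The other is \eqref{taylor}, for some $\xi$ with $|\xi|\le M$ and $|p(y_0,\xi)|\ge1/M$. To verify the latter, let $y_0=(t_0,x_0)\in\Lambda$ and $R\le\min(1,\ell^{3/2})$. Take $\nu$ from Lemma \ref{distance} and set
\[
\xi=-2\big(t_0,\,(T-d(x_0))\nu\big).
\]
Then $|\xi|\le C$ and $p(y_0,\xi)=4\psi(y_0)\ge4\gamma^2$. For $y\in B(y_0,R)$,
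\begin{align*}
\psi(y)-\psi(y_0)&\ge-2(T-d(x_0))(d(x)-d(x_0))-2t_0(t-t_0)-R^2\\
&\ge\xi\cdot(y-y_0)-CR^{4/3}.
\end{align*}
So the proof applies with a larger $M$ and with $\omega(R)=CR^{1/3}$.
\end{proof}

\section{Appendix}

\subsection{Geometric constants}

The parameters in the proof of Theorem \ref{main} are chosen in the following order.
\begin{center}
\begin{tabular}{l|l}
Parameter & Choice\\ \hline
$\sigma$, $\rho$ & $1/(4M^4)$, \ $\sigma/8$\\
$\delta_0$, $\tau_0$ & Lemma \ref{carleman}\\
$\eta$, $\eps$, $\delta$ & formula \eqref{choices}\\
$\delta_1$, $R_0$ & $\delta/(36M^2)$, \ $\delta/C(n,M)$\\
$R$ & $R\le\min(R_0,d_0/2)$ and $\omega(R)\le\delta_1/2$\\
$r$, $\kappa$ & $R/(18M)$, \ $\delta_1R/2$\\
number of layers & at most $C(n)\,KM\delta_1^{-1}|\Omega_0|R^{-n-1}$
\end{tabular}
\end{center}
Starting from $c=1$, one applies the map $c\mapsto c'$ of Proposition \ref{propagate} once for each layer. As in \cite{BKL}, the final constant comes from a finite recursion, with no compactness argument. We have not tried to optimize it.

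\subsection{A one-sided estimate for the distance function}

The device of moving the centre along a minimizing curve is taken from \cite[Section 3]{BKL}. We move it so close to $x_0$ that the metric can be frozen.

\begin{lemma}\label{distance}
In the setting of Section \ref{sec3}, let $d(x_0)\ge\ell$ and $0<R\le\min(1,\ell^{3/2})$. There is $\nu\in\R^n$ with $\sum g^{jk}(x_0)\nu_j\nu_k=1$ such that
\[
d(x)\le d(x_0)+\nu\cdot(x-x_0)+C(n,M)R^{4/3}\qquad\text{for }|x-x_0|\le R .
\]
\end{lemma}

\begin{proof}
Put $s=R^{2/3}$, so that $R\le s\le\ell$. The length space $(\R^n,d_g)$ is complete and locally compact, so a minimizing curve joins $z_0$ to $x_0$. Choose $x_*$ on it with $d_g(x_*,x_0)=s$.

Let $\langle\cdot,\cdot\rangle_0$ and $|\cdot|_0$ be the Riemannian scalar product and norm at $x_0$. On $B(x_0,Cs)$, the Riemannian norm differs from $|\cdot|_0$ by a factor $1+O(s)$. If $|x-x_0|\le R$, both the segment and the minimizing curves from $x_*$ to $x$ stay in such a ball. Hence $d_g(x,x_*)=|x-x_*|_0+O(s^2)$. With $e=x_0-x_*$ we obtain
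\begin{align*}
d(x)-d(x_0)&\le d_g(x,x_*)-d_g(x_0,x_*)\le|e+x-x_0|_0-|e|_0+Cs^2\\
&\le\frac{\langle e,x-x_0\rangle_0}{|e|_0}+\frac{|x-x_0|_0^2}{2|e|_0}+Cs^2 .
\end{align*}
The first term defines the unit covector $\nu$. Since $|e|_0\ge s/M$, the other two are $O(R^2/s+s^2)=O(R^{4/3})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BKL} R. Bosi, Y. Kurylev, M. Lassas, Stability of the unique continuation for the wave operator via Tataru inequality and applications, J. Differential Equations 260 (2016), 6451--6492; arXiv:1506.04318.

\bibitem{BKL2} R. Bosi, Y. Kurylev, M. Lassas, Stability of the unique continuation for the wave operator via Tataru inequality: the local case, J. Anal. Math. 134 (2018), 157--199.

\bibitem{FO} S. Filippas, L. Oksanen, On the blowup of quantitative unique continuation estimates for waves and applications to stability estimates, arXiv:2502.13040.

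\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HL} S. Honda, J. Lu, Gel'fand's inverse problem under Ricci curvature bounds, arXiv:2602.14527.

\bibitem{H63} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{H92} L. H\"ormander, A uniqueness theorem for second order hyperbolic differential equations, Comm. Partial Differential Equations 17 (1992), 699--714.

\bibitem{H93} L. H\"ormander, Remarks on Holmgren's uniqueness theorem, Ann. Inst. Fourier 43 (1993), 1223--1251.

\bibitem{J} F. John, On linear partial differential equations with analytic coefficients. Unique continuation of data, Comm. Pure Appl. Math. 2 (1949), 209--253.

\bibitem{LL} C. Laurent, M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, J. Eur. Math. Soc. 21 (2019), 957--1069; arXiv:1506.04254.

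\bibitem{LL2} C. Laurent, M. L\'eautaud, Lectures on unique continuation for waves, arXiv:2307.02155.

\bibitem{Leb} G. Lebeau, Contr\^ole analytique I: estimations a priori, Duke Math. J. 68 (1992), 1--30.

\bibitem{Ler} N. Lerner, Uniqueness for an ill-posed problem, J. Differential Equations 71 (1988), 255--260.

\bibitem{R91} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, Comm. Partial Differential Equations 16 (1991), 789--800.

\bibitem{R95} L. Robbiano, Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques, Asymptotic Anal. 10 (1995), 95--115.

\bibitem{RZ} L. Robbiano, C. Zuily, Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent. Math. 131 (1998), 493--539.

\bibitem{S} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

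\bibitem{T} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{Tn} D. Tataru, Carleman estimates, unique continuation and applications, unpublished notes.

\end{thebibliography}

\end{document}
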